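\documentclass[11pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{pf}[1][Proof]{\par\smallskip\noindent\textit{#1:} }{\hfill$\blacksquare$\par\smallskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\artanh}{artanh}

\title{Effective Resistance, Recurrence, and Synchronization of Lossy Power Networks under Arbitrary Outages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which network topologies keep the lossy swing equations synchronized, uniformly in the network size and under arbitrary line outages. Our main tool is an exact inequality that bounds the nonlinear power flows at a bus by an effective conductance to ground in a linear circuit. It yields a purely algebraic synchronization test for arbitrary connected networks, which is inherited by every island that an outage can create. Under an explicit local damping condition, the test also certifies a region of attraction and transient stability against any number of simultaneous line trips. A reverse inequality shows that the test is asymptotically exact on the square grid, and tight up to an absolute constant for the interconnection of two copies of any network with identical lines. We then prove a dichotomy. A family of bounded-degree graphs that is closed under outages has a size-independent synchronization margin at every positive loss level if and only if its random walks are uniformly recurrent. In that case the synchronous solution is exponentially stable for arbitrary inertia.
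\end{abstract}

\section{Introduction}

A power grid operates only as long as its machines rotate at a common frequency and the angles across its lines stay moderate. It has to do so while the injections vary from bus to bus and while lines trip. Whether a given grid meets these requirements is usually decided numerically, one contingency at a time. Hill and Chen \cite{HC} asked for a structural answer, namely, for explicit conditions that relate synchronization to the graph of the network and its parameters.

D\"orfler and Bullo \cite{DB} gave such conditions for lossy networks. They reduced the overdamped swing equations to a non-uniform Kuramoto model and showed that it synchronizes when the connectivity outweighs both the frequency mismatch and the losses. For lossless networks much tighter tests are now available \cite{DCB,JB,Bacic}, as are estimates of the region of attraction with inertia \cite{CL}. Effective resistances appear in several lossless conditions \cite{Kron,DCB}. For lossy networks, later work addresses the local stability of a given equilibrium \cite{OLL} and the multiplicity of equilibria \cite{BKMW,DJB}, and \cite{DJB} gives examples in which losses increase the transfer capacity. These results do not say which large, sparse, lossy networks synchronize. For instance, at bounded degree and fixed losses, the critical value of the algebraic connectivity in \cite{DB} grows linearly with the number of buses, while the algebraic connectivity itself stays bounded.

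The literature on coupled oscillators suggests that the losses play a decisive role. Lossless lattices with random frequencies do not phase-lock in the large-size limit \cite{SM}. Couplings that are not odd, such as lossy ones, behave differently on chains \cite{KE,Ost}. Sakaguchi, Shinomoto, and Kuramoto \cite{SSK} explained the effect through a continuum approximation, which the Cole--Hopf transformation turns into a linear Schr\"odinger problem; see also \cite{BT}. On this basis, and with simulations, Moroney and Eastham \cite{ME} predicted a size-independent threshold on one- and two-dimensional lattices. In random networks, by contrast, entrainment becomes rapidly harder with the depth of the network \cite{KM}. We know of no result that identifies the graph property behind these different behaviors.

This paper makes three contributions. First, we give a synchronization test for an arbitrary connected lossy network. It compares the capacity of each line with one diagonal entry of the inverse of a grounded Laplacian, and it contains no unspecified constant. The test is monotone under outages, so a single evaluation covers all contingencies. It comes with an explicit region of attraction under an explicit damping condition. The exponential change of variables is borrowed from \cite{SSK,BT}. The new point is that, after a state-dependent but symmetric change of the line weights, it yields exact inequalities on every graph.

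Second, we show that the quantity in the test is the right one. The power needed to hold a network at a given frequency through a single tie line equals the same effective conductance, up to a factor that lies between $1/4$ and $1$ and tends to $1$ for small angles.

Third, we obtain a necessary and sufficient condition on the topology. A bounded-degree family that is closed under outages synchronizes uniformly in size, at every positive loss level, if and only if it is uniformly recurrent. Thus all networks with quadratic volume growth have this property, however they are wired, while the subnetworks of the cubic lattice do not. The positive half of the statement includes exponential stability with no overdamping assumption.

\subsubsection*{Paper Organization}
Section~\ref{sec:model} describes the model and Section~\ref{sec:main} states the main results. Section~\ref{sec:static} proves the power flow inequalities. Section~\ref{sec:dyn} analyzes the dynamics and completes the proofs. Section~\ref{sec:ex} works out examples, and Section~\ref{sec:concl} concludes.

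\subsubsection*{Notation}
We write $\one$ for the vector of ones, $e_x$ for the $x$th unit vector, and $s_\pm=\max\{\pm s,0\}$. Inequalities between vectors hold componentwise. The subscripts $\min$ and $\max$ denote the extreme entries of an array.

\subsubsection*{Graph theory}
Graphs are undirected, $i\sim j$ means that $\{i,j\}$ is an edge, and $\sum_{\{i,j\}}$ counts each edge once. For symmetric edge weights $w$, the Laplacian is given by $(L(w)f)_i=\sum_{j\sim i}w_{ij}(f_i-f_j)$. Let $\mathsf r_G(x,r)$ be the effective resistance in $G$, with unit resistors, between the node $x$ and the set of nodes at distance at least $r$ from $x$. It is infinite if that set is empty. An infinite connected graph is \emph{recurrent} if $\mathsf r_G(x,r)\to\infty$ as $r\to\infty$, which is equivalent to recurrence of its simple random walk \cite[Chapter 2]{LP}. A family $\mathcal C$ of graphs is \emph{uniformly recurrent} if
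\[
\lim_{r\to\infty}\ \inf_{G\in\mathcal C,\ x\in G}\ \mathsf r_G(x,r)=\infty .
\]

\section{Model and Problem Setup}\label{sec:model}

\subsection{The Lossy Swing Equations}

On a connected graph with nodes $1,\dots,n$, consider
\begin{equation}\label{eq:swing}
M_i\ddot\theta_i+D_i\dot\theta_i=\omega_i-\sum\nolimits_{j\sim i}P_{ij}\sin(\theta_i-\theta_j+\varphi_{ij}),
\end{equation}
with inertia $M_i\ge0$, damping $D_i>0$, couplings $P_{ij}=P_{ji}>0$, and loss angles $\varphi_{ij}=\varphi_{ji}\in{]0,\pi/2[}$. This is the model of \cite{DB} on a general graph. Nodes with $M_i=0$ represent frequency-dependent loads as in \cite{BH}, and $M=0$ gives the non-uniform Kuramoto model. We write $M$ and $D$ for the associated diagonal matrices.

Put $a_{ij}=P_{ij}\cos\varphi_{ij}$ and $g_{ij}=P_{ij}\sin\varphi_{ij}$, and define
\[
h_{ij}(s)=a_{ij}\sin s+g_{ij}(1-\cos s),\qquad
F_i(\theta)=\sum_{j\sim i}h_{ij}(\theta_j-\theta_i),\qquad
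\nu_i=\frac1{D_i}\Bigl(\omega_i-\sum_{j\sim i}g_{ij}\Bigr).
\]
Then \eqref{eq:swing} reads
\begin{equation}\label{eq:model}
M_i\ddot\theta_i+D_i\dot\theta_i=D_i\nu_i+F_i(\theta).
\end{equation}
Here $D_i\nu_i$ is the net injection at node $i$, and $F_i$ is the power that the node receives from its lines. We will use the identities
\begin{equation}\label{eq:h}
h_{ij}'(s)=P_{ij}\cos(s-\varphi_{ij}),\qquad h_{ij}(s)+h_{ij}(-s)=2g_{ij}(1-\cos s)\ge0 .
\end{equation}
We follow the sign convention of \cite{DB}. For physical series resistances at unit voltage, the terms $g_{ij}(1-\cos s)$ have the opposite sign. The substitution $(\theta,\nu)\mapsto(-\theta,-\nu)$ converts one convention into the other.

\subsection{Synchronous Solutions and Outages}

We treat the angles as real numbers and define the \emph{cohesive set}
\[
\Delta(\gamma)=\{\theta\in\R^n:\ |\theta_i-\theta_j|\le\gamma\ \text{ whenever } i\sim j\}.
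\]
On the torus, it consists of the states with line angles at most $\gamma$ and zero winding number around every cycle. A \emph{synchronous solution} in $\Delta(\gamma)$ is a solution $\theta(t)=\theta^*+\Omega t\one$ with $\theta^*\in\Delta(\gamma)$. Equivalently,
\begin{equation}\label{eq:sync}
F_i(\theta^*)=D_i(\Omega-\nu_i),\qquad i\in\{1,\dots,n\}.
\end{equation}
Uniqueness, convergence, and stability of such solutions are understood modulo the rotations $\theta\mapsto\theta+c\one$.

An \emph{outage} deletes an arbitrary set of lines and leaves $M$, $D$, and $\nu$ unchanged. The connected components that remain are called \emph{islands}. Every connected subgraph is an island of some outage. Accordingly, a family of finite connected graphs is \emph{closed under outages} if it contains all connected subgraphs of its members.

We ask how large the \emph{mismatch} $\nu_{\max}-\nu_{\min}$ may be if every island is to synchronize. Without losses, and with bounded degrees and parameters, the answer is $O(1/n)$. Indeed, a spanning tree has a line with a fixed fraction of the nodes on either side, and this line has to carry the total imbalance between the two sides.

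\section{The Resistance Test and Main Synchronization Results}\label{sec:main}

\subsection{The Resistance Test}

Fix $\lambda$ with $0<\lambda\le\tan\varphi_{ij}$ for all lines. For $\sigma>0$ define
\begin{equation}\label{eq:R}
R_x(\sigma)=\bigl[(\lambda^{-1}L(a)+\sigma D)^{-1}\bigr]_{xx}.
\end{equation}
This is the effective resistance from $x$ to ground in the circuit in which each line has conductance $a_{ij}/\lambda$ and each node is grounded with conductance $\sigma D_i$. By Dirichlet's principle,
\begin{equation}\label{eq:var}
\frac1{R_x(\sigma)}=\min_{f_x=1}\Bigl\{\frac1\lambda\sum_{\{i,j\}}a_{ij}(f_i-f_j)^2+\sigma\sum_iD_if_i^2\Bigr\},
\end{equation}
and the minimizer takes values in $[0,1]$. Hence $R_x(\sigma)$ decreases with $\sigma$, and it can only increase when we pass to an island and keep $\lambda$ fixed.

\begin{theorem}[Resistance test]\label{thm:test}
Let $0<\gamma<\pi/2-\varphi_{\max}$ and $\sigma>0$, and let $\nu_{\max}-\nu_{\min}\le\sigma$. Assume that
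\begin{equation}\label{eq:test}
P_{ij}\bigl(\sin(\gamma+\varphi_{ij})-\sin\varphi_{ij}\bigr)>\frac1{R_i(\sigma)}\qquad\text{for all $i$ and all } j\sim i .
\end{equation}
Then the following holds for the network and for each of its possible islands:
\begin{enumerate}
\item \textbf{synchronization:} there is a unique synchronous solution in $\Delta(\gamma)$. It satisfies $\Omega\in[\nu_{\min},\nu_{\max}]$ and $|h_{ij}(\theta_j^*-\theta_i^*)|\le1/R_i(\sigma)$ for all $j\sim i$.
\end{enumerate}
If in addition
\begin{equation}\label{eq:damp}
4M_i\sum\nolimits_{j\sim i}P_{ij}\le D_i^2\qquad\text{for all } i,
\end{equation}
then the following holds as well:
\begin{enumerate}\setcounter{enumi}{1}
\item \textbf{region of attraction:} the set
\[
\mathcal R(\sigma)=\Bigl\{(\theta,\dot\theta):\ \theta\in\Delta(\gamma),\ \ \max\bigl\{\dot\theta_i,\ 2\nu_i+2F_i(\theta)/D_i-\dot\theta_i\bigr\}\le\nu_{\min}+\sigma\ \text{ for all } i\Bigr\}
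\]
is positively invariant, and every trajectory in it converges exponentially to the synchronous solution; and
\item \textbf{transient stability:} suppose that \eqref{eq:test} also holds with $\sigma$ replaced by
\[
\sigma'=\sigma+2\max\nolimits_i\bigl(D_iR_i(\sigma)\bigr)^{-1}.
\]
If an arbitrary outage occurs while the network is at its synchronous solution, then the angles across the remaining lines never exceed $\gamma$, and every island converges exponentially to its own synchronous solution.
\end{enumerate}
\end{theorem}

In statement 2), $\dot\theta_i$ stands for $\nu_i+F_i(\theta)/D_i$ if $M_i=0$.

\begin{remark}[Physical interpretation]
The left-hand side of \eqref{eq:test} equals $-h_{ij}(-\gamma)$, the power that the line draws from its leading end at angle $\gamma$. The right-hand side bounds the power that the rest of the network can demand from one bus. As $\lambda\downarrow0$ it tends to the total imbalance $\sigma\sum_iD_i$, which is the lossless worst case. For $\lambda>0$, distant imbalances are offset by the losses along the way, and the bound is smaller. Any trial vector in \eqref{eq:var} certifies the test, so it can be verified from data near each bus.

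If the mismatch is at most $\sigma/2$, then $\mathcal R(\sigma)$ contains all states with $\theta\in\Delta(\gamma)$, $\sum_jP_{ij}|\theta_i-\theta_j|\le\sigma D_i/6$, and $|\dot\theta_i-\nu_i|\le\sigma/6$ for all $i$. These are bounds per bus, and they do not involve $n$.
\end{remark}

\subsection{Tightness of the Test and the Recurrence Dichotomy}

Suppose that all loss angles equal $\varphi$, and take $\lambda=\tan\varphi$. For $0<\gamma\le\pi/2-\varphi$ put
\[
\beta=\cos^2(\gamma/2)\bigl(1-\lambda^2\tan^2(\gamma/2)\bigr)^2 .
\]
Then $9/32\le\beta\le1$, see \eqref{eq:t} below, and $\beta\to1$ as $\gamma\downarrow0$.

\begin{theorem}[Power--frequency law]\label{thm:law}
Let $H$ be a network with uniform loss angle $\varphi$ and $\nu\equiv0$. Let $x$ be a node, let $R_x$ be computed in $H$, and let $0<\gamma\le\pi/2-\varphi$.
\begin{enumerate}
\item \textbf{tie-line power:} suppose that an external power $\Pi$ at $x$ holds $H$ at a frequency $\Omega>0$, that is, $F(\theta)+\Pi e_x=\Omega D\one$ for some $\theta\in\Delta(\gamma)$. Then
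\[
\frac{\beta}{R_x(\Omega)}\le\Pi\le\frac1{R_x(\Omega)} .
\]
\end{enumerate}
Let $h_0$ be the function $h$ of a line with coupling $P_0$ and loss angle $\varphi$, and let $\sigma>0$. Neither of the following networks has a synchronous solution in $\Delta(\gamma)$:
\begin{enumerate}\setcounter{enumi}{1}
\item \textbf{feeder:} $H$ with a sufficiently long path of such lines attached at $x$, whose nodes have $D_i=1$ and $\nu_i=\sigma$, provided that $h_0(\gamma)R_x(\sigma)<\beta$;
\item \textbf{two areas:} $H$ tied by one such line at $x$ to a copy of $H$ with $\nu\equiv\sigma$, provided that $h_0(\gamma)R_x(\sigma)<\beta/2$.
\end{enumerate}
\end{theorem}

\begin{remark}[Tightness on every topology]
Let all lines of $H$ have the function $h_0$, and let $R=\min_iR_i(\sigma)$. Tie two copies of $H$ by one more such line. A minimizer of \eqref{eq:var} in one copy can be continued into the other by a multiple of the minimizer for the tie node. Hence all resistances in the new network are at least $R/2$, and it passes the test if $|h_0(-\gamma)|R>2$. By statement 3), a tie at the minimizing node fails to synchronize for some mismatch $\sigma$ if $h_0(\gamma)R<\beta/2$. Since $h_0(\gamma)\le3|h_0(-\gamma)|$, the two thresholds for $R$ differ by a factor less than $43$, whatever the graph.
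\end{remark}

For $\kappa\ge1$, we call a network \emph{$\kappa$-bounded} if all $P_{ij}$, $D_i$, and $\tan\varphi_{ij}$ lie in $[1/\kappa,\kappa]$ and all $M_i$ lie in $[0,\kappa]$. No damping condition is imposed.

\begin{theorem}[Recurrence dichotomy]\label{thm:dich}
Let $\mathcal C$ be a family of finite connected graphs with uniformly bounded degree that is closed under outages. The following statements are equivalent:
\begin{enumerate}
\item \textbf{recurrence:} $\mathcal C$ is uniformly recurrent;
\item \textbf{uniform synchronization:} for all $\kappa\ge1$ and $\gamma>0$ there is $\sigma>0$ such that every $\kappa$-bounded network with graph in $\mathcal C$ and mismatch at most $\sigma$ has a locally exponentially stable synchronous solution in $\Delta(\gamma)$; and
\item \textbf{uniform solvability:} for arbitrarily small values $\varphi>0$ there is $\sigma>0$ such that every network with graph in $\mathcal C$, $P_{ij}=D_i=1$, $\varphi_{ij}=\varphi$, and mismatch at most $\sigma$ has a synchronous solution in $\Delta(\pi/2-\varphi)$.
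\end{enumerate}
If they hold, then $\sigma$ in statement 2) can be chosen so that those networks which satisfy \eqref{eq:damp} are also transiently stable against every outage, in the sense of Theorem~\ref{thm:test}.
\end{theorem}

Theorem~\ref{thm:law} is proved in Section~\ref{sec:static}, and the other two theorems in Section~\ref{sec:dyn}.

\subsection{Discussion of the Assumptions}

The damping condition \eqref{eq:damp} is restrictive, but it is local and explicit. It takes the place of the unquantified singular perturbation threshold in \cite{DB}. Without it we prove existence and local exponential stability, but not a size-independent region of attraction.

The negative statements concern cohesive solutions with zero winding numbers. They do not exclude solutions with loop flows or with large line angles. Finally, the margin in Theorem~\ref{thm:dich} can be very small when the losses are small. Section~\ref{sec:ex} shows that this is a property of the model and not of the method.

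\section{Resistance Bounds on the Power Flows}\label{sec:static}

\subsection{An Exact Exponential Comparison}

\begin{lemma}[Exponential comparison]\label{lem:CH}
Let $0<\gamma\le\pi/2-\varphi_{\max}$ and $\theta\in\Delta(\gamma)$.
\begin{enumerate}
\item There are symmetric weights $0<w_{ij}\le a_{ij}/\lambda$ such that $u_i=e^{\lambda\theta_i}$ satisfies
\[
w_{ij}(u_j/u_i-1)\le h_{ij}(\theta_j-\theta_i)\qquad\text{for all } j\sim i,
\]
with equality if $\theta_j\le\theta_i$.
\item If $\tan\varphi_{ij}=\lambda$ for all lines, then there are $q>0$ and symmetric weights $w_{ij}\ge\beta a_{ij}/\lambda$ such that $u_i=e^{q\theta_i}$ satisfies the reverse inequality for all $j\sim i$.
\end{enumerate}
\end{lemma}

\begin{pf}
Fix a line, drop its indices, and let $\delta=|\theta_i-\theta_j|$. If $\delta=0$, both sides vanish and we take $w=a/\lambda$. Otherwise
\begin{equation}\label{eq:t}
h(\pm\delta)=\pm a(1\pm t)\sin\delta,\qquad t:=\tan\varphi\,\tan\frac\delta2\le\frac{\sin\varphi}{1+\sin\varphi}<\frac12 ,
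\end{equation}
where the bound uses $\delta\le\pi/2-\varphi$. Given $q>0$, define $w=-h(-\delta)/(1-e^{-q\delta})>0$. Then
\begin{equation}\label{eq:w}
w(e^{-q\delta}-1)=h(-\delta),\qquad w(e^{q\delta}-1)=e^{q\delta-2\artanh t}\,h(\delta).
\end{equation}

For statement 1), take $q=\lambda$. Since $\lambda\delta\le2t\le2\artanh t$, the asserted inequalities follow from \eqref{eq:w}. The function $e^{\lambda s}(\cos s-\lambda\sin s)$ has derivative $-(1+\lambda^2)e^{\lambda s}\sin s$, so $\cos s-\lambda\sin s\le e^{-\lambda s}$ on $[0,\pi]$. Integration over $[0,\delta]$ gives
\[
-h(-\delta)/a\le\sin\delta-\lambda(1-\cos\delta)\le(1-e^{-\lambda\delta})/\lambda ,
\]
that is, $w\le a/\lambda$.

For statement 2), let $t_\gamma=\lambda\tan(\gamma/2)$ and $q=(2/\gamma)\artanh t_\gamma$. The function $\delta\mapsto\artanh(\lambda\tan(\delta/2))$ is convex on $[0,\gamma]$ and vanishes at zero. Hence $2\artanh t\le q\delta$, and \eqref{eq:w} gives the reverse inequalities. Put $\bar t=\tanh(q\delta/2)$, so that $t\le\bar t\le q\delta/2$ and $1-e^{-q\delta}=2\bar t/(1+\bar t)$. Since $q\le2t_\gamma/(\gamma(1-t_\gamma^2))$, we obtain
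\[
w=\frac{a(1-t)(1+\bar t)\sin\delta}{2\bar t}\ge\frac{a(1-t^2)\sin\delta}{q\delta}\ge\frac{a(1-t_\gamma^2)^2\sin\gamma}{2t_\gamma}=\frac{\beta a}{\lambda},
\]
as claimed.
\end{pf}

\subsection{Bounds on the Flows at a Bus}

The next lemma is a quantitative form of the classical fact that positive superharmonic functions on a recurrent graph are constant \cite{LP}.

\begin{lemma}[Positive supersolutions]\label{lem:super}
Let $0<w_{ij}\le a_{ij}/\lambda$ be symmetric weights, let $\sigma>0$, and let $A=L(w)+\sigma D$. If $u>0$ and $Au\ge0$, then every node $x$ satisfies
\[
\sigma D_x+\sum\nolimits_{j\sim x}w_{xj}(1-u_j/u_x)_+\le\frac1{R_x(\sigma)} .
\]
\end{lemma}

\begin{pf}
The matrix $A$ is positive definite with nonpositive off-diagonal entries, so its principal submatrices have nonnegative inverses. Thus a vector $y$ with $y_x=0$ and $(Ay)_i\ge0$ for $i\ne x$ is nonnegative. Let $f=A^{-1}e_x/[A^{-1}]_{xx}$. The preceding observation applies to $u-u_xf$ and to $\one-f$, and it gives $(1-u_j/u_x)_+\le1-f_j$. The left-hand side of the claim is therefore at most
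\[
(Af)_x=1/[A^{-1}]_{xx}=\min\nolimits_{y_x=1}y^TAy .
\]
Since $w\le a/\lambda$, this is at most $1/R_x(\sigma)$ by \eqref{eq:var}.
\end{pf}

\begin{lemma}[Flow bound]\label{lem:flow}
Let $0<\gamma\le\pi/2-\varphi_{\max}$, $\sigma>0$, and $\theta\in\Delta(\gamma)$, and assume that $F_i(\theta)\le\sigma D_i$ for all $i$. Then every node $x$ satisfies
\begin{equation}\label{eq:flow}
\sum_{j\sim x}\bigl(h_{xj}(\theta_j-\theta_x)\bigr)_-\le\frac1{R_x(\sigma)}-\sigma D_x,\qquad
\sum_{j\sim x}\bigl(h_{xj}(\theta_j-\theta_x)\bigr)_+\le\frac1{R_x(\sigma)} .
\end{equation}
If \eqref{eq:test} holds, then $|\theta_i-\theta_j|<\gamma$ on every line.
\end{lemma}

\begin{pf}
Take $u$ and $w$ from statement 1) of Lemma~\ref{lem:CH}. Summation over $j$ gives $-(L(w)u)_i\le u_iF_i\le\sigma D_iu_i$, so Lemma~\ref{lem:super} applies. By \eqref{eq:t}, $h_{xj}(\theta_j-\theta_x)$ is negative exactly when $\theta_j<\theta_x$, and it then equals $-w_{xj}(1-u_j/u_x)$. This proves the first inequality. The second follows by adding $F_x\le\sigma D_x$. If some line had $\theta_x-\theta_j=\gamma$, then the first inequality would give $-h_{xj}(-\gamma)\le1/R_x(\sigma)$, contrary to \eqref{eq:test}.
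\end{pf}

\begin{pf}[Proof of Theorem~\ref{thm:law}]
Take $u$ and $w$ from statement 2) of Lemma~\ref{lem:CH}. Then $-(L(w)u)_i\ge u_iF_i$, and therefore $(L(w)+\Omega D)u\le\Pi u_xe_x$. We multiply by $u^T$ and use $w\ge\beta a/\lambda$, $\beta\le1$, and \eqref{eq:var}:
\[
\Pi u_x^2\ge u^T(L(w)+\Omega D)u\ge\beta u_x^2/R_x(\Omega).
\]
This is the lower bound in statement 1). It shows that $\Pi>0$, so $F_i\le\Omega D_i$ for all $i$. The first inequality in \eqref{eq:flow} now gives $\Pi=\Omega D_x-F_x\le1/R_x(\Omega)$.

For statements 2) and 3), suppose that a synchronous solution in $\Delta(\gamma)$ exists. The attached line delivers a power $\Pi\le h_0(\gamma)$ to $x$, since $h_0$ increases on $[-\gamma,\gamma]$. Thus statement 1) gives
\begin{equation}\label{eq:nec}
h_0(\gamma)R_x(\Omega)\ge\beta\qquad\text{whenever }\Omega>0 .
\end{equation}
In case 2), we sum \eqref{eq:sync} over the $\ell$ nodes of the feeder. By \eqref{eq:h} its internal lines contribute a nonnegative amount, and $h_0\ge-P_0$. Hence $\Omega\ge\sigma-P_0/\ell$. Since $R_x$ is continuous and decreasing, this contradicts \eqref{eq:nec} for large $\ell$. In case 3), summation over all nodes gives $\Omega\ge\sigma/2$. By \eqref{eq:var} we then have $R_x(\Omega)\le R_x(\sigma/2)\le2R_x(\sigma)$, which again contradicts \eqref{eq:nec}.
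\end{pf}

\section{Synchronization and Stability Analysis}\label{sec:dyn}

\subsection{Frequency Synchronization and Transient Stability}

As in \cite{DB}, we view the frequency dynamics as a time-varying consensus protocol. We use the following special case of \cite[Theorem 1]{Mor}. Let $\dot y_i=\sum_jb_{ij}(t)(y_j-y_i)$, with bounded, continuous, and nonnegative weights. Then $\max_iy_i$ does not increase and $\min_iy_i$ does not decrease. If the weights are bounded away from zero on the edges of a fixed strongly connected digraph, then all $y_i$ converge exponentially to a common value. To accommodate inertia we use a change of variables that is known for overdamped second-order networks \cite{BM}.

\begin{pf}[Proof of Theorem~\ref{thm:test}]
The hypotheses pass to every island, so it suffices to prove statements 1) and 2) for the network itself. The case $n=1$ is trivial.

\emph{Invariance and convergence.} Assume \eqref{eq:damp}, and put
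\[
v_i=\dot\theta_i,\qquad z_i=2\nu_i+2F_i(\theta)/D_i-v_i,\qquad k_{ij}=h_{ij}'(\theta_j-\theta_i),\qquad k_i=\sum\nolimits_{j\sim i}k_{ij}.
\]
For $\theta\in\Delta(\gamma)$ we have $0<P_{ij}\cos(\gamma+\varphi_{ij})\le k_{ij}\le P_{ij}$. If $M_i=0$, then $z_i=v_i$ and $D_i\dot v_i=\sum_jk_{ij}(v_j-v_i)$. If $M_i>0$, then \eqref{eq:model} and the definition of $z_i$ give
\[
\dot v_i=\frac{D_i}{2M_i}(z_i-v_i),\qquad
\dot z_i=\Bigl(\frac{D_i}{2M_i}-\frac{2k_i}{D_i}\Bigr)(v_i-z_i)+\frac2{D_i}\sum_{j\sim i}k_{ij}(v_j-z_i).
\]
By \eqref{eq:damp}, all coefficients are nonnegative as long as $\theta\in\Delta(\gamma)$. The variables $(v,z)$ then obey a consensus protocol. The links from $v_i$ to $z_i$ and from $z_i$ to $v_j$, for $j\sim i$, form a strongly connected digraph with weights bounded away from zero.

Let the trajectory start in $\mathcal R(\sigma)$, and let $\theta\in\Delta(\gamma)$ on an interval $[0,t]$. On this interval all $v_i$ and $z_i$ are at most $\nu_{\min}+\sigma$, and hence
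\[
F_i(\theta)/D_i=(v_i+z_i)/2-\nu_i\le\sigma .
\]
By Lemma~\ref{lem:flow}, $\theta(t)$ lies in the interior of $\Delta(\gamma)$. Thus the trajectory never leaves $\mathcal R(\sigma)$. Consequently, all $v_i$ and $z_i$ converge exponentially to some $\Omega$, and $\theta(t)-\Omega t\one$ converges exponentially to some $\theta^*\in\Delta(\gamma)$ that satisfies \eqref{eq:sync}.

\emph{Existence and uniqueness.} Equation \eqref{eq:sync} does not involve $M$. We may therefore apply the previous step with $M=0$ and $\theta(0)=0$, for which $v(0)=z(0)=\nu$. This yields a solution with $\Omega\in[\nu_{\min},\nu_{\max}]$. It satisfies $F_i(\theta^*)\le\sigma D_i$, so \eqref{eq:flow} bounds its flows.

Let $(\tilde\theta,\tilde\Omega)$ be another solution in $\Delta(\gamma)$, and recall that each $h_{ij}$ is strictly increasing on $[-\gamma,\gamma]$. At a node where $\theta^*-\tilde\theta$ is maximal we have $F_i(\theta^*)\le F_i(\tilde\theta)$, so $\Omega\le\tilde\Omega$. By symmetry $\Omega=\tilde\Omega$. Equality then forces the neighbors of a maximizing node to be maximizing, so $\theta^*-\tilde\theta$ is constant. This proves statements 1) and 2).

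\emph{Outages.} By \eqref{eq:flow}, deleting any set of lines changes $F_i(\theta^*)$ by at most $1/R_i(\sigma)$. The angles do not jump, and neither do the frequencies of nodes with $M_i>0$. Immediately after the outage, $v_i$ and $z_i$ are therefore at most
\[
\Omega+2/(D_iR_i(\sigma))\le\nu_{\min}+\sigma' .
\]
The minimum of $\nu$ over an island is at least $\nu_{\min}$. Hence each island starts in its own set $\mathcal R(\sigma')$, and statement 3) follows from statement 2).
\end{pf}

\subsection{Stability for Arbitrary Inertia}

In this subsection $\mathcal C$ is a uniformly recurrent family with degrees at most $d$, and $\kappa$ is fixed. We take $\lambda=1/\kappa$, and $C$ denotes constants that depend only on $d$ and $\kappa$. Let $\varepsilon(\sigma)$ be the supremum of $1/R_x(\sigma)$ over all $\kappa$-bounded networks with graph in $\mathcal C$ and over all their nodes.

We insert into \eqref{eq:var} the unit-resistor potential that equals $1$ at $x$ and vanishes at distance $r$ and beyond. This gives $1/R_x(\sigma)\le C/\mathsf r_G(x,r)+C\sigma(d+1)^r$. Choosing first $r$ and then $\sigma$, we conclude that
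\begin{equation}\label{eq:eps}
\varepsilon(\sigma)\to0\qquad\text{as }\sigma\downarrow0 .
\end{equation}

\begin{theorem}[Stability without overdamping]\label{thm:inertia}
There is $\gamma_0>0$, depending only on $\mathcal C$ and $\kappa$, such that every synchronous solution in $\Delta(\gamma_0)$ of a $\kappa$-bounded network with graph in $\mathcal C$ is locally exponentially stable.
\end{theorem}

The Jacobian is not symmetric and the spectral gap closes as the network grows, so a perturbation argument alone does not give a uniform $\gamma_0$. We exclude the remaining slow oscillations by an entropy estimate, in the spirit of the entropy method for harmonic functions \cite{KV}.

\begin{pf}
Let $\theta^*\in\Delta(\gamma_0)$ with $\gamma_0$ small, and put $k_{ij}=h_{ij}'(\theta_j^*-\theta_i^*)$. Then $|k_{ij}/a_{ij}-1|\le C\gamma_0\le1/2$. Define $(Ky)_i=\sum_{j\sim i}k_{ij}(y_i-y_j)$. The eigenvalues of the linearization are the roots of $\det(s^2M+sD+K)$.

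The root $s=0$, which corresponds to rotations, is simple. Indeed, the derivative of the determinant at zero is $\sum_iD_i\det K^{(i)}$, where $K^{(i)}$ is $K$ without its $i$th row and column. Each $K^{(i)}$ is a nonsingular M-matrix and so has a positive determinant. Suppose now, for a contradiction, that
\begin{equation}\label{eq:eig}
(s^2M+sD+K)y=0,\qquad s\ne0,\quad\operatorname{Re}s\ge0,
\end{equation}
where $y$ is normalized so that $|y_i|\le1=y_x$ for all $i$ and some $x$.

\emph{Step 1: $s$ is small.} We have $\|K-L(a)\|_2\le C\gamma_0$. Multiply \eqref{eq:eig} by $\bar s\,y^*$ and take real parts. The terms with $M$ and $L(a)$ are nonnegative, so $|s|^2y^*Dy\le C\gamma_0|s|\,\|y\|_2^2$. Hence
\begin{equation}\label{eq:ssmall}
|s|\le C\gamma_0 .
\end{equation}

\emph{Step 2: a nearly reversible measure.} Let $Q=D^{-1}K$. For $T>0$, the row vector $\mu=e_x^T(I+TQ)^{-1}$ is a strictly positive probability vector. Put $\Phi_{ij}=\mu_ik_{ij}/D_i$, so that $\sum_{\{i,j\}}(\Phi_{ij}+\Phi_{ji})\le C$. Writing $\mu(\psi)=\sum_i\mu_i\psi_i$, we have for every vector $\psi$
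\begin{equation}\label{eq:mu}
\mu(Q\psi)=\sum_{\{i,j\}}(\Phi_{ij}-\Phi_{ji})(\psi_i-\psi_j)=\frac{\psi_x-\mu(\psi)}T .
\end{equation}
We estimate
\[
\mathcal I:=\sum_{\{i,j\}}\frac{(\Phi_{ij}-\Phi_{ji})^2}{\Phi_{ij}+\Phi_{ji}}\le\sum_{\{i,j\}}(\Phi_{ij}-\Phi_{ji})\log\frac{\Phi_{ij}}{\Phi_{ji}} .
\]
Let $\sigma_1>0$ be small, and let $f=(\lambda^{-1}L(a)+\sigma_1D)^{-1}e_x>0$. Then $\sum_iD_if_i=1/\sigma_1$ and $f_x=R_x(\sigma_1)\ge1$. Lemma~\ref{lem:super} with $u=f$ shows that $|\log(f_i/f_j)|\le C\varepsilon(\sigma_1)$ on every line. With $\psi_i=\log(\mu_i/(D_if_i))$ we have
\[
\log\frac{\Phi_{ij}}{\Phi_{ji}}=\psi_i-\psi_j+\log\frac{f_i}{f_j}+\log\frac{k_{ij}}{k_{ji}} .
\]
Moreover, $\psi_x\le\log\kappa$, and Jensen's inequality gives $-\mu(\psi)\le\log\sum_iD_if_i$. By \eqref{eq:mu},
\[
\mathcal I\le T^{-1}\log(\kappa/\sigma_1)+C\varepsilon(\sigma_1)+C\gamma_0 .
\]
Using \eqref{eq:eps}, we fix first $\sigma_1$ and then $T$, depending only on $\mathcal C$ and $\kappa$, so that $\mathcal I\le1/(32\kappa^2)$ for all sufficiently small $\gamma_0$.

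\emph{Step 3: $s$ is not small.} Let $m_i=M_i/D_i\le\kappa^2$, so that $(Qy)_i=-(s+s^2m_i)y_i$. Then
\[
\sum_{j\sim i}\frac{k_{ij}}{D_i}|y_i-y_j|^2=2\operatorname{Re}\bigl(\bar y_i(Qy)_i\bigr)-(Q|y|^2)_i\le2\kappa^2|s|^2-(Q|y|^2)_i .
\]
We average with $\mu$. Since $|y|$ is maximal at $x$, \eqref{eq:mu} gives $\mu(Q|y|^2)\ge0$. Hence
\[
\sum_{\{i,j\}}(\Phi_{ij}+\Phi_{ji})|y_i-y_j|^2\le2\kappa^2|s|^2 .
\]
By \eqref{eq:mu} and the Cauchy--Schwarz inequality, $|\mu(Qy)|\le(2\kappa^2\mathcal I)^{1/2}|s|\le|s|/4$. Another use of \eqref{eq:mu} gives $|\mu(y)|\ge1-T|s|/4$. Therefore
\[
|s|/4\ge|\mu(Qy)|\ge|s|\,|\mu(y)|-\kappa^2|s|^2\ge|s|\bigl(1-(T/4+\kappa^2)|s|\bigr).
\]
Thus $|s|\ge3/(T+4\kappa^2)$, which contradicts \eqref{eq:ssmall} for small $\gamma_0$.
\end{pf}

\subsection{Necessity of Recurrence}

To apply Theorem~\ref{thm:law}, we have to find a feeder inside a non-recurrent graph without destroying its conductance. We use the random-path criterion \cite[Sections 2.5 and 3.1]{LP}: an infinite, connected, locally finite graph is non-recurrent if and only if it carries a random infinite self-avoiding path $\xi$ from a fixed node such that $\sum_e\Pr(e\in\xi)^2<\infty$, where the sum is over the edges.

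\begin{lemma}[Extraction of a feeder]\label{lem:ray}
Every infinite, connected, non-recurrent graph $\Gamma$ of bounded degree contains a connected non-recurrent subgraph $\Gamma'$ and an infinite self-avoiding path that is disjoint from $\Gamma'$ and whose first node is adjacent to $\Gamma'$.
\end{lemma}

\begin{pf}
Let $\xi$ be a random path as above, starting at $o$. The degrees are bounded, so $\sum_i\Pr(i\in\xi)^2<\infty$, where the sum is now over the nodes. Two independent copies of $\xi$ therefore share finitely many nodes almost surely. By Fubini's theorem there is a fixed path $\rho=(\rho_0,\rho_1,\dots)$ that $\xi$ almost surely meets only finitely often. Hence, for some $k$, the path $\xi$ avoids $S=\{\rho_k,\rho_{k+1},\dots\}$ with positive probability.

Let $\Gamma'$ be the component of $o$ in $\Gamma\setminus S$. Conditioning $\xi$ to avoid $S$ increases the edge probabilities by at most a constant factor, so $\Gamma'$ is non-recurrent. Since $\Gamma$ is connected, some $\rho_j$ with $j\ge k$ is adjacent to $\Gamma'$. The required path is $(\rho_j,\rho_{j+1},\dots)$.
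\end{pf}

We also need a limit property of \eqref{eq:var}. Let $H_r$ be the ball of radius $r$ around $x$ in an infinite connected graph of bounded degree, with identical lines and $D_i=1$. A subsequence of the minimizers on $H_r$ converges pointwise, and Fatou's lemma gives
\begin{equation}\label{eq:fatou}
\liminf_{r\to\infty}\frac1{R_x^{H_r}(\sigma)}\ge\inf_{f\in\ell^2,\ f_x=1}\Bigl\{\frac a\lambda\sum_{\{i,j\}}(f_i-f_j)^2+\sigma\sum_if_i^2\Bigr\}.
\end{equation}

\begin{pf}[Proof of Theorem~\ref{thm:dich}]
Assume statement 1). We may decrease $\gamma$ so that $\gamma\le\gamma_0$ and $\gamma<\arctan(1/\kappa)\le\pi/2-\varphi_{\max}$. By \eqref{eq:t}, the left-hand side of \eqref{eq:test} is at least $a_{ij}\sin(\gamma)/2$, which is bounded below in terms of $\kappa$ and $\gamma$. Moreover, $\sigma'\le\sigma+2\kappa\varepsilon(\sigma)$. By \eqref{eq:eps}, one sufficiently small $\sigma$ makes the test hold at both $\sigma$ and $\sigma'$ for all networks under consideration. Theorems~\ref{thm:test} and~\ref{thm:inertia} give statement 2) and the final assertion. Statement 2) clearly implies statement 3).

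Now assume that statement 1) fails. Then there are $r_0<\infty$ and rooted graphs $(G_r,x_r)$ in $\mathcal C$ with $\mathsf r_{G_r}(x_r,r)\le r_0$ for all $r$. The degrees are bounded, so along a subsequence the rooted balls of each fixed radius eventually coincide. They define an infinite rooted graph $(\Gamma,o)$ with $\mathsf r_\Gamma(o,r)\le r_0$ for all $r$. Thus $\Gamma$ is non-recurrent, and all its finite connected subgraphs belong to $\mathcal C$.

Apply Lemma~\ref{lem:ray}, and let $x\in\Gamma'$ be adjacent to the first node of the path. Let $c>0$ be the effective conductance from $x$ to infinity in $\Gamma'$, that is, the infimum of $\sum_{\{i,j\}}(f_i-f_j)^2$ over finitely supported $f$ with $f_x=1$. The Laplacian is bounded on $\ell^2$, so the infimum over $f\in\ell^2$ is the same.

Let $\varphi$ be so small that $c\cos\varphi/\tan\varphi>8$. Take $P_{ij}=D_i=1$, $\gamma=\pi/2-\varphi$, and an arbitrary $\sigma>0$. By \eqref{eq:fatou}, a sufficiently large ball $H$ around $x$ in $\Gamma'$ has $R_x^H(\sigma)<1/8$. Hence $h_0(\gamma)R_x^H(\sigma)<1/4<\beta$. The ball $H$ together with a long initial segment of the path, attached at $x$, is a member of $\mathcal C$. By statement 2) of Theorem~\ref{thm:law}, it carries a network with mismatch $\sigma$ and no synchronous solution in $\Delta(\pi/2-\varphi)$. Thus statement 3) fails.
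\end{pf}

\section{Examples}\label{sec:ex}

\subsubsection*{A radial feeder}
Consider a path of any length with $a_{ij}=D_i=1$ and $\tan\varphi_{ij}=1$. Comparison with the infinite path in \eqref{eq:var} gives $1/R_x(\sigma)\le\sqrt{\sigma^2+4\sigma}$. As $\gamma\uparrow\pi/4$, the left-hand side of \eqref{eq:test} tends to $\sqrt2-1$. Hence every mismatch up to $\sigma=0.04$ is admissible. The lossless path with an even number $n$ of nodes tolerates at most $4/n$.

\subsubsection*{Geographically embedded networks}
Assume that every ball of radius $r\ge1$ in the graph has at most $\kappa r^2$ nodes. This holds for some $\kappa$ if the buses lie in the plane with bounded density and the lines have bounded length. Let $a_{ij},D_i\in[1/\kappa,\kappa]$ and $\lambda\le1$. For $r\ge2$, use the trial vector
\[
f_i=\bigl(1-\log\max\{1,\operatorname{dist}(x,i)\}/\log r\bigr)_+ .
\]
Each dyadic annulus contributes $O(1/\log^2r)$ to $\sum(f_i-f_j)^2$. Thus the family is uniformly recurrent, and $1/R_x(\sigma)\le C/(\lambda\log r)+C\sigma r^2$. The choice $r=(\lambda\sigma)^{-1/4}$ shows that the test holds for
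\[
\sigma=\lambda^{-1}\exp\bigl(-C/(\lambda\gamma)\bigr),
\]
with $C$ depending only on $\kappa$. No connectivity assumption beyond connectedness is needed.

\subsubsection*{The square grid}
Let $a_{ij}=D_i=1$ and $\tan\varphi_{ij}=\lambda$ on $\Z^2$. Let $\sigma^*(\gamma)$ be the supremum of all $\sigma$ such that every finite connected subgraph, with every mismatch at most $\sigma$, has a synchronous solution in $\Delta(\gamma)$. We claim that, for fixed $\lambda$,
\begin{equation}\label{eq:grid}
\log\frac1{\sigma^*(\gamma)}=\frac{4\pi+o(1)}{\lambda\gamma}\qquad\text{as }\gamma\downarrow0 .
\end{equation}
The diagonal entries of $(L+s)^{-1}$ on $\Z^2$ equal
\[
\mathcal G(s)=\frac1{4\pi^2}\int_{[-\pi,\pi]^2}\frac{dk}{s+4-2\cos k_1-2\cos k_2}=\frac1{4\pi}\log\frac1s+O(1)\qquad\text{as }s\downarrow0 .
\]
Every subgraph has $R_x(\sigma)\ge\lambda\mathcal G(\lambda\sigma)$. By Theorem~\ref{thm:test}, we have $\sigma\le\sigma^*$ if $\lambda\mathcal G(\lambda\sigma)|h(-\gamma)|>1$.

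For the converse, connect the origin $x$ by one line to each of the half-planes $\{y_2\ge1\}$ and $\{y_2\le-1\}$, and use the negative horizontal axis as a feeder. By reflection, the diagonal entries of $(L+s)^{-1}$ at the boundary of a half-plane are at most $2\mathcal G(s)$. The series and parallel laws and \eqref{eq:fatou} give
\[
\limsup\nolimits_rR_x^{H_r}(\sigma)\le\lambda\bigl(\mathcal G(\lambda\sigma)+1/2\bigr).
\]
By Theorem~\ref{thm:law}, we have $\sigma\ge\sigma^*$ if $\lambda(\mathcal G(\lambda\sigma)+1/2)h(\gamma)<\beta$. Since $|h(\pm\gamma)|/\gamma\to1$ and $\beta\to1$, the two bounds yield \eqref{eq:grid}. The resistance test therefore gives the exact leading constant.

\subsubsection*{Non-recurrent topologies}
The lattices $\Z^d$ with $d\ge3$ and the binary tree are non-recurrent \cite{LP}. By Theorem~\ref{thm:dich}, for all sufficiently small loss angles, their finite islands have no common positive margin.

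\section{Conclusions}\label{sec:concl}

We related the synchronization of lossy power networks to a linear circuit. The effective resistance to ground in this circuit bounds the nonlinear power flows, certifies synchronization after every outage, and determines the power that a tie line has to supply. In the limit of large networks, uniform recurrence is necessary and sufficient for a positive margin under arbitrary outages at every loss level. Good conductance to infinity is what destroys this margin, because it lets a large area draw its power through a single surviving line.

Three questions remain open. The first is whether the region of attraction stays independent of the network size when \eqref{eq:damp} fails. The second is the classification of families that are not closed under outages. The third is the extension to variable voltage magnitudes.

\end{document}
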